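# Perpetual points: Guarantees and limits for localization of co-existing attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perpetual points (PPs), at which the acceleration of a system vanishes but its velocity does not, are used as initial conditions in the search for co-existing attractors. So far this use has rested on examples. We prove when it succeeds. For a damped oscillator with potential satisfying $V''\le K$, PPs locate all stable equilibria once the damping reaches $\alpha_*\sqrt K$, where $\alpha_*\approx0.573$ is the best possible constant. In any dimension, PPs locate all stable fixed points of multistable dissipative flows and maps with cooperative coupling, and of overdamped networks of oscillators. In a phase-locked loop, an explicit PP always locates the outermost rotation, even a hidden one. We also show that structural assumptions are necessary. Some potentials have a stable state that PPs miss at arbitrarily large damping, and a nearly identical change of coordinates can move all PPs of a flow into a single basin.

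## I. Introduction

Perpetual points were introduced by Prasad [2015]. For a flow $\dot x=f(x)$ they are the solutions of $Df(x)f(x)=0$ with $f(x)\ne0$. We say that a PP *locates* an attractor if it lies in the basin of that attractor.

The concept was extended to maps in [Dudkowski et al., 2016a], and its invariance under linear changes of variables was shown in [Prasad, 2016]. PPs lie on the connecting curves of Gilmore et al. [2010], along which acceleration is parallel to velocity. For gradient systems they are the non-stationary critical points of $|\nabla V|^2$, which also appear in optimization [Frye et al., 2020].

The main interest in PPs comes from multistability, and especially from hidden attractors, whose basins avoid the neighborhoods of equilibria [Dudkowski et al., 2016]. Dudkowski, Prasad and Kapitaniak [2017] found that PPs traced every stable fixed point of four systems with a potential or quasi-potential, as well as several hidden attractors. They proposed PPs as a general localization tool. Nazarimehr et al. [2017] gave flows for which the tool fails. Later work has added points of zero jerk ["Connecting surfaces", 2023] and further successful examples [Kopp, 2026]. These studies treat particular systems. The only general guarantee that we know of concerns scalar flows, where a PP lies between any two fixed points [Prasad, 2015].

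In this paper we establish localization theorems for whole classes of systems. Theorem 1 gives the exact damping threshold for one degree of freedom. The central result, Theorem 2, covers cooperative flows and maps of any dimension and needs no hyperbolicity. Theorem 3 transfers it to mechanical networks, and Theorem 4 concerns hidden rotations. Theorem 5 bounds the number of PPs from below. Theorems 6 and 7 show that neither the existence of a potential nor any coordinate-free property can replace our assumptions.

The idea behind Theorem 2 is to follow a connecting curve away from a stable fixed point. Cooperative coupling confines the curve to a bounded part of the basin. A degree argument then prevents the acceleration from opposing the velocity along the whole curve.

## II. Results

We begin with the unforced damped oscillator
$$\ddot z+\alpha\dot z+V'(z)=0,\qquad V\in C^2,\quad \alpha>0. \tag{1}$$
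Its PPs are the states $(z,-V'(z)/\alpha)$ with $V''(z)=0$ and $V'(z)\ne0$ [Dudkowski et al., 2016].

The threshold comes from the linear equation $\ddot G+\alpha\dot G+G=0$, with $\alpha=2\cos\vartheta$ and $0<\vartheta<\pi/2$. For $G(0)=-R<0$ and $\dot G(0)=R/\alpha$ we have
$$\dot G=\frac{Re^{-t\cos\vartheta}}{\alpha\sin\vartheta}\sin(t\sin\vartheta+\vartheta),\qquad \ddot G=-\frac{Re^{-t\cos\vartheta}}{\alpha\sin\vartheta}\sin(t\sin\vartheta). \tag{2}$$
This solution slows down until its first stop, which occurs at $G=\rho R$, where
$$\rho(\alpha)=\alpha^{-1}e^{-(\pi-\vartheta)\cot\vartheta}. \tag{3}$$
On $(0,2)$ the function $\rho$ decreases strictly from $\infty$ to $0$. Let $\alpha_*\approx0.573$ be the root of $\rho(\alpha)=1$. It lies well below the critical damping $\alpha=2$.

**Theorem 1.** *Let $K>0$.*

*(i) Suppose that $V''\le K$, that $V$ has at least two stationary points, and that $\alpha\ge\alpha_*\sqrt K$. Then every local minimum $s$ of $V$ that is an isolated stationary point is located by a PP of (1).*

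*(ii) For every $0<\alpha<\alpha_*\sqrt K$ there is a smooth confining triple-well potential with $V''\le K$ whose middle well is located by no PP.*

*Proof.* (i) We use the worst-case trajectory method of absolute stability theory (see [Margaliot, 2006]). After enlarging $K$ and rescaling time, we may assume that $K=1$ and $\alpha=\alpha_*$.

If zeros of $V''$ accumulate at $s$, the corresponding PPs tend to $(s,0)$ and eventually lie in its basin. Otherwise, let $z_-<s<z_+$ be the nearest zeros of $V''$ other than $s$, possibly infinite. One of them is finite by Rolle's theorem, and $0\le V''\le1$ between them. After a reflection, $z_-$ is finite, and $R=|V'(z_-)|\le V'(z_+)$ whenever $z_+$ is finite. We show that the trajectory of the PP $(z_-,R/\alpha)$ stays in the interval
$$I=\{z\in[z_-,z_+]:|V'(z)|\le R\}.$$

Write the arc (2), up to its first stop, as $\dot G=\psi(G)$ for $-R\le G\le R$. Then
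$$\psi(-R)=R/\alpha,\qquad \psi(R)=0,\qquad (\psi^2/2)'=-(\alpha\psi+G)\le0.$$
During a swing of (1) to the right put $G=V'(z)$ and $w=\dot z$. During a swing to the left reverse both signs. In either case $w\ge0$, and while $z\in I$,
$$\dot G=V''w,\qquad \dot w=-\alpha w-G.$$
Hence $D=(w^2-\psi(G)^2)/2$ satisfies
$$\dot D=-w(\alpha w+G)+V''w(\alpha\psi+G)\le\alpha w(\psi-w).$$
The right side is non-positive when $D\ge0$, so the inequality $D\le0$ persists throughout a swing. It holds at the PP, and at the start of each later swing, where $w=0$. Since it forces $w=0$ at $G=R$, no swing leaves $I$.

The energy does not increase, and $V\to\infty$ along $I$ if $I$ is unbounded. The trajectory is therefore bounded. By LaSalle's principle it converges to $(s,0)$, the only equilibrium over $I$.

(ii) Take $K=1$, so that $\rho(\alpha)>1$. For small $\delta>0$ choose a smooth odd $V'$ such that:

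- $V'(z)=z$ on $[0,1]$, and $0<V''\le1$ on $[1,1+\delta)$;
- $V''<0$ on $(1+\delta,1+2\delta)$, and $V'(1+2\delta)=-1$;
- $0<V''\le\alpha^2/4$ on $(1+2\delta,\infty)$, with equality for large $z$.

The minima are $0$ and $\pm s_1$, where $s_1>1+2\delta$. There are four PPs, at $z=\pm(1+\delta)$ and $z=\pm(1+2\delta)$.

A trajectory that passes $z=1+2\delta$ with $\dot z>0$ never returns. Indeed, its velocity stays positive while $z<s_1$. If it reaches $s_1$, it enters the set $\{z\ge s_1,\ y\ge s_1\}$, where $y=z+2\dot z/\alpha$. This set is forward invariant, because $\dot z\ge0$ on the edge $z=s_1$, while on the edge $y=s_1$
$$\dot y=\alpha(z-s_1)/2-2V'(z)/\alpha\ge0.$$
The PP at $z=1+2\delta$ has velocity $1/\alpha$, so it does not locate the middle well.

The PP at $z=-(1+\delta)$ has velocity $1/\alpha+O(\delta)$. In the layers $1\le|z|\le1+2\delta$ we have $|V'|\le2$. Crossing a layer at a speed bounded away from zero therefore changes the speed by $O(\delta)$. On $[-1,1]$ the motion is $O(\delta)$-close to (2) with $R=1$, which passes $z=1$ with positive speed because $\rho>1$. For small $\delta$ the trajectory crosses the second layer too, and never returns. The other two PPs are symmetric to these. ∎

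&nbsp;

We now turn to systems of arbitrary dimension, and treat flows and maps together:
$$\dot x=f(x)\qquad\text{or}\qquad x_{t+1}=x_t+f(x_t),\qquad f\in C^2(\mathbb R^n,\mathbb R^n). \tag{4}$$
For a map, $f(x)$ is the discrete velocity and $f(x+f(x))-f(x)$ is the discrete acceleration [Dudkowski et al., 2016a]. In both cases the acceleration equals $A(x)f(x)$, where
$$A=Df\quad\text{(flow)},\qquad A(x)=\int_0^1Df(x+rf(x))\,dr\quad\text{(map)}.$$

We assume cooperative coupling. This means that, for some $\kappa>0$ and some strongly connected directed graph on $\{1,\dots,n\}$,
$$\partial_jf_i\ge0\ \text{ for all } i\ne j,\qquad \partial_jf_i\ge\kappa\ \text{ for all edges } i\to j. \tag{5}$$
For maps we also require $1+\partial_if_i>0$. Any connected network of scalar units with linear diffusive coupling gives a flow satisfying (5), whatever its local nonlinearities.

We write $x\le y$ for the componentwise order, $x\ll y$ when all components are strictly ordered, and $[x,y]$ for the box between $x$ and $y$. Three standard facts will be used.

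- The evolution preserves the order. If $f(x)\gg0$, the velocity remains $\gg0$ along the trajectory of $x$ [Smith, 1995].
- By the Perron–Frobenius theorem, the eigenvalue $\lambda(x)$ of $A(x)$ with the largest real part is real and simple. Its right and left eigenvectors satisfy $v(x),\ell(x)\gg0$. With the normalization $\sum v_i=\ell\cdot v=1$, all three are $C^1$ in $x$.
- An asymptotically stable fixed point of (4) is an isolated zero of $f$ with index $(-1)^n$ [Krasnosel'skii & Zabreiko, 1984].

**Theorem 2.** *Assume (5), and let $s$ be an asymptotically stable fixed point of (4). Suppose that another fixed point $u$ satisfies $u\le s$. Then there is a PP $p\ll s$ with $f(p)\gg0$ whose trajectory increases to $s$, and the whole box $[p,s]$ lies in the basin of $s$. The same holds with all inequalities reversed.*

*Proof.* Let $B$ be the basin of $s$ and let $W=\{x:f(x)\gg0\}$. A point $x\in B\cap W$ increases to $s$. Hence $x\ll s$, and $[x,s]\subset B$ by comparison. It suffices to find a PP in $B\cap W$.

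*Step 1: $B\cap W$ is open and closed in $W$.* Openness is clear. Let $x^k\in B\cap W$ converge to $x\in W$, so that $x\le s$. A slightly later point $y$ on the trajectory of $x$ (the next iterate, for a map) satisfies $x\ll y\le s$. For large $k$ we get $y\in[x^k,s]\subset B$, and so $x\in B$.

*Step 2: $B\cap W$ is bounded.* Let $x\in B\cap W$. If $x\le u$, the trajectory would stay below $u$ and could not reach $s$. Thus $u_i<x_i<s_i$ for some $i$. For any edge $i\to j$, condition (5) gives
$$0<f_i(x)\le f_i(s_1,\dots,s_{i-1},x_i,s_{i+1},\dots,s_n)-\kappa(s_j-x_j).$$
A bound on $x_i$ therefore yields a bound on $x_j$. Since the graph is strongly connected, all coordinates are bounded uniformly.

*Step 3: the connecting curve.* Define
$$\Phi(x,\mu)=f(x)-\mu v(x),\qquad Z=\{(x,\mu):\mu\ge0,\ \Phi(x,\mu)=0\}.$$
If $(x,\mu)\in Z$ and $\mu>0$, then $x\in W$ and the acceleration at $x$ equals $\lambda(x)f(x)$. Suppose that $B\cap W$ contains no PP. Then $\lambda(x)\neq0$ at all such points with $x\in B$. By Steps 1 and 2, the set
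$$\Sigma=\{(x,\mu)\in Z:\mu>0,\ x\in B,\ \lambda(x)<0\}$$
is bounded, and it is open and closed in $Z\cap\{\mu>0\}$.

*Step 4: degenerate fixed points.* Let $f(e)=0$ and $\lambda(e)=0$. The derivative $D\Phi(e,0)=(A(e),-v(e))$ is onto, and its kernel is spanned by $(v(e),0)$. Near $(e,0)$ the zeros of $\Phi$ thus form a $C^1$ curve $(x(\sigma),\mu(\sigma))$ with $x(0)=e$ and $x'(\sigma)\gg0$.

Differentiate $f=\mu v$ along this curve and multiply by $\ell$. Since $Df-A=O(|f|)=O(|\mu|)$, we obtain
$$\mu'=\lambda\,(\ell\cdot x')+O(|\mu|),\qquad \ell\cdot x'>0. \tag{6}$$
Consider an interval of $\sigma$ on which $\mu>0$. Gronwall's inequality applied to (6) has two consequences.

(a) If $\mu$ vanishes at the left endpoint, then $\lambda$ is not negative on the whole interval.

(b) If $\mu$ vanishes at the right endpoint, then $\lambda$ is not positive on the whole interval.

*Step 5: $\mathcal K=\Sigma\cup\{(s,0)\}$ is compact.* A limit point of $\Sigma$ outside $\Sigma$ has the form $(e,0)$, where $e\le s$ is a fixed point and $\lambda(e)\le0$. If $\lambda(e)<0$, then $e$ attracts nearby points of $B$, and so $e=s$.

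If $\lambda(e)=0$, take a point of $\Sigma$ on the curve of Step 4, with parameter $\sigma_1\neq0$. Suppose that $\sigma_1>0$, and let $\sigma_0$ be the last zero of $\mu$ in $[0,\sigma_1)$. The arc over $(\sigma_0,\sigma_1]$ is connected, so it lies in $\Sigma$, which contradicts (a). Hence $\sigma_1<0$ and $x(\sigma_1)\le e$. This point converges to $s$, so $s\le e$, and again $e=s$.

*Step 6: $\mathcal K$ is open in $Z$.* The fixed point $s$ is isolated and $B$ is open. We therefore only need $\lambda<0$ at the points of $Z$ near $(s,0)$ with $\mu>0$. Stability gives $\lambda(s)\le0$, and the case $\lambda(s)<0$ is immediate.

If $\lambda(s)=0$, such a point lies on the curve of Step 4. Its parameter $\sigma_1$ is negative, because $x(\sigma_1)\ll s$. As $s$ is isolated, $\mu>0$ on $[\sigma_1,0)$. On this arc $\lambda$ does not vanish, so it is negative by (b).

*Step 7: degree.* We finish with the continuation argument of Leray & Schauder [1934]. By Steps 5 and 6, $\mathcal K$ has a bounded open neighborhood $\mathcal O$ in $\mathbb R^n\times[0,\infty)$ with $\overline{\mathcal O}\cap Z=\mathcal K$. By homotopy invariance, the Brouwer degree of $\Phi(\cdot,\mu)$ on the slice $\{x:(x,\mu)\in\mathcal O\}$ does not depend on $\mu$. At $\mu=0$ it is the index of $s$, namely $(-1)^n$. For large $\mu$ the slice is empty and the degree is $0$. This contradiction proves the claim.

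The reversed statement follows from the substitution $x\to-x$. ∎

Call (4) dissipative if some compact invariant set $\mathcal A$ attracts every trajectory. By an attractor we mean an asymptotically stable compact invariant set that is the $\omega$-limit set of one of its points.

**Corollary.** *Let (4) be dissipative, satisfy (5), and have more than one fixed point. Then PPs locate every asymptotically stable fixed point. For flows, they locate every attractor.*

*Proof.* Take a point $b$ above all of $\mathcal A$. By invariance of $\mathcal A$, the trajectory of $b$ stays above $\mathcal A$. Thus $\omega(b)\subset\mathcal A$ consists of the greatest element of $\mathcal A$, which must be a fixed point. Likewise there is a least fixed point. Any given $s$ differs from one of the two, so Theorem 2 applies.

For flows we use Hirsch's limit set dichotomy [Smith, 1995]: if $x\ll y$, then either $\omega(x)\ll\omega(y)$, or the two sets coincide and consist of fixed points. Let $\omega(x)$ be an attractor containing $x$, and take $y\gg x$ in its basin. Then $\omega(y)\subset\omega(x)$, which excludes the first alternative. Hence $x$ is a fixed point and $\omega(x)=\{x\}$. ∎

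Dudkowski et al. [2017] also noticed that trajectories from PPs resemble those leaving unstable fixed points. Under (5) this takes an exact form. Let $x(t)$ start at $p$, and let $\gamma(t)\ll s$ be an orbit connecting an unstable fixed point to $s$. For large $T$ we have $p\le\gamma(T)$ and $\gamma(0)\le x(T)$. Order preservation then gives $\gamma(t-T)\le x(t)\le\gamma(t+T)$ for all $t\ge T$.

&nbsp;

Next we add inertia and consider the network
$$m_i\ddot z_i+\alpha_i\dot z_i+\partial_iV(z)=0,\qquad i=1,\dots,n, \tag{7}$$
where $m_i,\alpha_i>0$ and $V\in C^3$. Put $f_i=-\partial_iV/\alpha_i$. The conditions $\ddot z=\dddot z=0$ are equivalent to $\dot z=f(z)$ and $Df(z)f(z)=0$. Thus the PPs of (7) are the states $(p,f(p))$, where $p$ is a PP of the flow $\dot z=f(z)$.

**Theorem 3.** *Let $f$ satisfy (5). Let $s$ be a local minimum and an isolated stationary point of $V$, with another stationary point below or above it. Let $p$ be given by Theorem 2. If $\alpha_i^2\ge4m_i\,\partial_i^2V$ for all $i$ on the box between $p$ and $s$, then the PP $(p,f(p))$ locates $(s,0)$, and every $z_i(t)$ is monotone.*

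*Proof.* Assume $p\ll s$, the other case being symmetric. We use an order of the type introduced for overdamped networks by Baesens & MacKay [2004]. Put
$$\tau_i=2m_i/\alpha_i,\qquad y_i=z_i+\tau_i\dot z_i,\qquad H_i(z)=2f_i(z)+z_i/\tau_i.$$
Then (7) becomes
$$\dot z_i=(y_i-z_i)/\tau_i,\qquad \dot y_i=H_i(z)-y_i/\tau_i. \tag{8}$$
By our assumptions, $H_i$ is non-decreasing in every variable on $[p,s]$. On that box we therefore have
$$p_i/\tau_i<H_i(p)\le H_i(z)\le H_i(s)=s_i/\tau_i.$$
It follows that $Q=[p,s]\times[p,s]$ is forward invariant for (8), and that (8) is cooperative on $Q$.

The same inequalities give $p_i+2\tau_if_i(p)\le s_i$. Hence the PP, for which $z=p$ and $y_i=p_i+\tau_if_i(p)$, belongs to $Q$. At this point $\dot z=\dot y=f(p)\gg0$, so its trajectory increases to a fixed point in $Q$. The only stationary point of $V$ in $[p,s]$ is $s$, because this box lies in the basin of $s$ for $\dot z=f(z)$. ∎

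As an example, take a chain of pendula joined by torsional springs,
$$V=\sum_i(1-\cos z_i)+\frac k2\sum_i(z_{i+1}-z_i)^2,\qquad k>0.$$
Lowering all angles by $2\pi$ gives a stationary point below any given one. If $\alpha_i^2\ge4m_i(1+2k)$, PPs therefore locate all isolated stable configurations, whatever the length of the chain.

&nbsp;

Hidden oscillations can be treated in the phase system
$$\dot y=-ay+\varphi(\theta),\qquad \dot\theta=\Omega+y+b\varphi(\theta), \tag{9}$$
where $a>0$ and $\varphi$ is $C^1$ and $2\pi$-periodic. For $b=0$ it includes the pendulum with constant torque. For $\varphi$ proportional to $\sin\theta$ it includes, after a linear rescaling, the phase-locked loop with a lead-lag filter.

We call a closed orbit on the cylinder with $\dot\theta>0$ a *rotation*. Let $\theta_+$ be a maximum point of $\varphi$, and let $y_+=\varphi(\theta_+)/a$.

**Theorem 4.** *If (9) has a rotation, then $(\theta_+,y_+)$ is a PP, and its trajectory converges to the uppermost rotation.*

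*Proof.* A rotation is a graph $y=\Gamma(\theta)$. At its highest point $\dot y=0$, so $\Gamma\le y_+$. In the compact strip $\Gamma(\theta)\le y\le y_+$ we have $\dot\theta>0$, since $\dot\theta$ increases with $y$. At $(\theta_+,y_+)$ both $\dot y$ and $\varphi'$ vanish. Hence $\ddot y=\ddot\theta=0$ there, and the point is perpetual.

The strip is forward invariant because $\dot y\le0$ on its upper edge. The return map to $\theta=\theta_+$ is thus a continuous increasing map of $[\Gamma(\theta_+),y_+]$ into itself. The iterates of $y_+$ converge to its largest fixed point, which corresponds to the uppermost rotation. ∎

All fixed points of (9) lie below every rotation. An attracting uppermost rotation is therefore hidden whenever a second rotation exists. Bianchi et al. [2015] found this configuration in a phase-locked loop and showed that standard simulations can miss it. Theorem 4 guarantees localization for the exact flow, however close the two rotations are.

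Periodic forcing can be handled through maps. Suppose that a $T$-periodic $C^2$ vector field satisfies (5) uniformly in time, and that its Jacobian entries are bounded by $c$ in absolute value. The derivative of its time-$T$ map is then entrywise at least $e^{-cT}\exp(\kappa TE)$, where $E$ is the adjacency matrix of the graph. This matrix has positive entries, so Theorem 2 applies to the map and to its iterates. In a periodically forced chain of pendula without inertia, every asymptotically stable periodic response is consequently located by a PP of an iterate of the stroboscopic map.

&nbsp;

Finally, we drop the cooperative structure and ask what remains true for a general flow. Write $g=Df\,f$. The existence of PPs survives under mild conditions at infinity.

**Theorem 5.** *Let $f\in C^2(\mathbb R^n,\mathbb R^n)$ have $N\geq2$ fixed points, all with $\det Df\ne0$. Suppose that $x\cdot f<0$ and $f\cdot g<0$ for large $|x|$. Then PPs exist. If they are non-degenerate zeros of $g$, their indices sum to $1-N$, so there are at least $N-1$ of them.*

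*Proof.* On a large sphere, linear homotopies join $g$ to $-f$ and $-f$ to $x$ without passing through zero. Hence $g$ has degree $1$. At a fixed point $Dg=(Df)^2$, so every fixed point has index $+1$ as a zero of $g$, regardless of its stability. The remaining zeros of $g$ are the PPs, and they carry total degree $1-N$. ∎

The planar polynomial model in [Dudkowski et al., 2017] has leading terms $f=-2(x^3+y^3,\ y^3-x^3)$. For these,
$$(x,y)\cdot f=-2\,[x^4+y^4-xy(x^2-y^2)],\qquad f\cdot g=-48\,[x^8+y^8+x^3y^3(x^2-y^2)],$$
and both expressions are negative away from the origin. The eight PPs reported there for nine fixed points thus match the lower bound exactly.

Localization, in contrast, can fail even for strongly damped potential systems.

**Theorem 6.** *For every $n\ge4$ and $\alpha_0>0$ there is a smooth confining potential on $\mathbb R^n$ with exactly three stationary points, two non-degenerate minima and a saddle, that has the following property. For all $\alpha\ge\alpha_0$, no PP of $\ddot z+\alpha\dot z+\nabla V=0$ locates the upper minimum.*

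*Proof.* We arrange that every PP has less energy than the upper minimum. It suffices to treat $n=4$, since further coordinates can be added with potential $z_i^2/2$.

On $\mathbb R^2$ let $U(x)=U_1(x_1)+x_2^2/2$, where $U_1$ is a quartic double well with unequal minima. Let $s$ be the upper minimum of $U$. Fix $\varepsilon>0$ such that $O=\{U<U(s)-\varepsilon\}$ is non-empty.

The function $S_0=|\nabla U|^2$ has three zeros and two other critical points. Choose a diffeomorphism $h$ of the plane that carries the latter two points into $O$, and that is the identity near the zeros and outside a compact set. Put $S_1=S_0\circ h^{-1}$. Then $1/S_1-1/S_0$ extends to a smooth function with compact support away from the zeros. Take $C$ so large that
$$a=(C+1/S_1-1/S_0)^{1/2}$$
is smooth and positive, and that $(1+\alpha_0^{-2})/(2C)<\varepsilon$.

Using the spiral of Nash [1954], define for $x,y\in\mathbb R^2$
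$$\chi=\frac aM(\cos MU,\ \sin MU),\qquad V(x,y)=U(x)+\tfrac12|y-\chi(x)|^2. \tag{10}$$
This potential is confining, and its stationary points correspond to those of $U$. Moreover,
$$D\chi^{\mathsf T}D\chi=a^2\nabla U\nabla U^{\mathsf T}+M^{-2}\nabla a\nabla a^{\mathsf T}.$$

In the coordinates $x$ and $\zeta=y-\chi(x)$,
$$|\nabla V|^2=|\nabla U-D\chi^{\mathsf T}\zeta|^2+|\zeta|^2.$$
This is a strictly convex quadratic function of $\zeta$, with minimum
$$S_M(x)=\nabla U^{\mathsf T}(I+D\chi^{\mathsf T}D\chi)^{-1}\nabla U\ \le\ S_\infty(x):=\frac{S_0}{1+a^2S_0}=\frac{S_1}{1+CS_1}<\frac1C.$$
The critical points of $S_\infty$ are those of $S_1$, so all of them except the zeros lie in $O$. We have $S_M=S_\infty$ off the compact support of $\nabla a$. On that support, which contains no zeros, $S_M\to S_\infty$ in $C^1$ as $M\to\infty$. For large $M$, all critical points of $S_M$ except its zeros therefore lie in $O$.

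A PP has velocity $-\nabla V/\alpha$, and its position is a critical point of $|\nabla V|^2$ with non-zero value. Consequently $x\in O$ and $|\zeta|^2\le|\nabla V|^2=S_M(x)<1/C$. Its energy satisfies
$$U(x)+\frac{|\zeta|^2}2+\frac{|\nabla V|^2}{2\alpha^2}<U(s)-\varepsilon+\frac{1+\alpha_0^{-2}}{2C}<U(s).$$
The energy cannot increase, so the trajectory cannot converge to the upper minimum, whose energy is $U(s)$. ∎

Prasad [2016] observed that nonlinear changes of variables need not preserve PPs. The last result shows that they can send PPs anywhere.

**Theorem 7.** *Let $f$ be a smooth vector field on $\mathbb R^n$, $n\ge2$, with finitely many fixed and perpetual points. Let $O$ be any non-empty open set. There is a diffeomorphism $h$, arbitrarily $C^1$-close to the identity and equal to it outside a compact set, such that all PPs of the system written in the coordinates $h(x)$ lie in $h(O)$.*

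*Proof.* The construction is an explicit instance of convex integration [Gromov, 1986]. Let $L=f\cdot\nabla$ and $h(x)=x+\eta(x)$. The acceleration in the new coordinates is $g+L^2\eta$.

Join the PPs outside $O$ to points of $O$ by disjoint smooth embedded arcs that contain no other zeros of $g$. We build $\eta$ separately near each arc. Along the arc that starts at $p$, choose a smooth function $\tau$ with $\nabla\tau=f$ at the points of the arc. This is possible because the arc is not closed. Then $L\tau>0$ on a thin closed tube $T$ around the arc. We take $T$ so that its far end lies in $O$, and so that $p$ is interior to $T$ and is the only zero of $g$ in $T$.

Let $J\subset O$ be a short final segment of the axis of $T$, running from an interior point $q$ to the far end. Choose a diffeomorphism $k$ of $T$ that is the identity near $\partial T$ and sends $q$ to $p$. The field $g\circ k$ vanishes only at $q$, and $T\setminus J$ is contractible. Hence $T\setminus J$ carries smooth orthonormal fields $e_1,e_2$, where $e_1$ is the direction of $g\circ k$.

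Put
$$w(x,\theta)=\cos2\theta\,e_1(x)+\sin\theta\,e_2(x).$$
Then $|w|^2\ge7/16$, so $|w|>1/2$. Also $w$ is never a negative multiple of $e_1$, because $\sin\theta=0$ implies $\cos2\theta=1$.

The set $Y=\overline{\{x:k(x)\ne x\}}\setminus O$ is a compact subset of $\operatorname{int}T\setminus J$. Choose a smooth $r\ge0$ with compact support in $\operatorname{int}T\setminus J$ and with $r>2|g|$ on $Y$. Then $g+rw\ne0$ on $T\setminus O$ for all $\theta$. On $Y$ this holds because $r|w|>|g|$. Elsewhere it holds because $g$ is a positive multiple of $e_1$. By compactness, $|g+rw|$ has a positive lower bound on $T\setminus O$.

Now set
$$\eta=-\frac{r}{M^2(L\tau)^2}\Big(\tfrac14\cos(2M\tau)\,e_1+\sin(M\tau)\,e_2\Big), \tag{11}$$
extended by zero. As $M\to\infty$,
$$\|\eta\|_{C^1}=O(1/M),\qquad L^2\eta=r\,w(x,M\tau)+O(1/M).$$
For large $M$, therefore, $h$ is a diffeomorphism and the new acceleration has no zeros in $T\setminus O$. Outside the tubes the acceleration is unchanged. ∎

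If $O$ is chosen inside one basin, the PPs of the transformed system miss every other attractor, whether it is stationary, periodic or chaotic. Yet the two systems are smoothly conjugate. Failures such as those of Nazarimehr et al. [2017] can thus be produced in any multistable flow covered by the theorem.

## III. Conclusions

We have proved that perpetual points locate all stable fixed points in three broad settings: oscillators with one degree of freedom and damping at least $\alpha_*\sqrt K$, multistable dissipative cooperative flows and maps of any dimension, and overdamped cooperative networks. For the cooperative flows they locate every attractor. They also locate the outermost rotation of a phase-locked loop, including the case in which it is hidden.

These guarantees depend on structure. The constant $\alpha_*$ cannot be lowered for the class $V''\le K$, although a particular potential may need less damping. The existence of a potential is not sufficient in four or more degrees of freedom, even at large damping. For flows with finitely many fixed and perpetual points in dimension at least two, no property invariant under smooth conjugacy can ensure that PPs find more than one attractor.

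Two questions remain open. We do not know whether Theorem 6 holds for two or three degrees of freedom. We also have no positive theorem for hidden chaotic attractors, and by Theorem 7 any such result must use the specific form of the equations.
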